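\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Algebraic $n$-valued groups]{Algebraization and Chevalley's theorem for $n$-valued groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20N20, 14L10, 14L05}
\keywords{$n$-valued group, algebraic group, double coset, Chevalley's theorem, formal group}

\begin{abstract}
We classify irreducible algebraic $n$-valued groups in characteristic zero, for every $n$ and in every dimension. Up to repetition of values, they are the double coset groups of algebraic groups by finite subgroups. We deduce Chevalley's theorem for $n$-valued groups and the list of all $n$-valued laws on curves. One-dimensional $n$-valued formal groups are also classified.
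\end{abstract}

\maketitle

\section{Introduction}

Background on $n$-valued groups, which originate in the work of Buchstaber and Novikov \cite{BN}, can be found in the survey \cite{Bu3}. Throughout, $k$ is an algebraically closed field of characteristic zero, and varieties are reduced and quasi-projective over $k$. A point of the symmetric power $\Sym^nX$ is a multiset $[z_1]+\dots+[z_n]$, and the $z_i$ are called its values.

An \emph{algebraic $n$-valued monoid} is a variety $X$ with a point $e\in X(k)$ and a morphism $X\times X\to\Sym^nX$, $(x,y)\mapsto x*y$, such that
\begin{gather}
 e*x=x*e=n[x], \label{unit}\\
 (x*y)*w=x*(y*w)\quad\text{in }\Sym^{n^2}X. \label{assoc}
\end{gather}
A point $x$ is invertible if $e\in x*x'$ and $e\in x'*x$ for some $x'$. If all points are invertible, then $X$ is an \emph{algebraic $n$-valued group}.

Let $G$ be an algebraic group, and let $H$ be a finite subgroup whose order divides $n$. Then $H\bs G/H$ is an algebraic $n$-valued group under
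\[
  HgH*Hg'H=\frac{n}{|H|}\sum_{h\in H}[Hghg'H].
\]
It is called a \emph{double coset group}. When $G=A\rtimes H$, it is the space $A/H$ of $H$-orbits in $A$, and is called a \emph{coset group} of $A$.

\begin{dfn}
The pair $(G,H)$ is \emph{reduced} if $G/H$ is connected and $G$ acts faithfully on it.
\end{dfn}

A basic problem of the theory is to classify algebraic $n$-valued groups, and in particular to decide whether they come from ordinary groups. The known results concern small $n$ or dimension one. Buchstaber determined the two-valued formal groups \cite{Bu1} and the two-valued laws on the line given by symmetric polynomials of degree two in each variable \cite{Bu2}. The latter come from cubic curves (see \cite{BV}). Buchstaber and Kornev \cite{BK} treated the symmetric polynomial laws for $n=3$, and described the coset laws of cubics. Involutive commutative two-valued groups are studied in \cite{BGV}. For arbitrary $n$, Kornev \cite{Ko} recently proved that algebraic $n$-valued monoids on $\mathbb P^1$, and one-dimensional $n$-valued formal groups, are commutative in characteristic zero.

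We solve the problem for all irreducible varieties.

\begin{thm}\label{main}
Every irreducible algebraic $n$-valued group is isomorphic to a double coset group $H\bs G/H$, where $(G,H)$ is a reduced pair and $|H|$ divides $n$. The pair is unique up to isomorphism.
\end{thm}

No smoothness, normality or commutativity is assumed. By the uniqueness assertion, $H\bs G/H$ is a coset group of a connected algebraic group if and only if $H$ meets the identity component $G^\circ$ trivially. So double cosets are needed, for instance when $G=\mathbb G_a\rtimes\mathbb G_m$ and $H=\{\pm1\}$ (compare the non-coset two-valued groups of \cite{Po}).

Many laws in the literature are given by polynomial equations and are not defined everywhere. To include them, define a \emph{rational $n$-valued law} to be an irreducible variety $X$, a point $e\in X(k)$ and a rational map $X\times X\dashrightarrow\Sym^nX$, such that the products in \eqref{unit} and \eqref{assoc} are defined, and these identities hold, for generic $(x,y,w)$. Inverses are not required.

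\begin{thm}\label{birat}
Every rational $n$-valued law is birationally isomorphic to the double coset group of a reduced pair $(G,H)$ with $|H|$ dividing $n$. The pair is unique up to isomorphism.
\end{thm}

For $n=1$ this is a form of Weil's theorem on birational group laws. In dimension one it yields a complete list (Corollary \ref{curves}), which contains Kornev's commutativity theorem for $\mathbb P^1$. We also obtain the following version of Chevalley's theorem.

\begin{thm}\label{chev}
An irreducible algebraic $n$-valued group $X$ has a largest closed irreducible affine $n$-valued subgroup. This subgroup is the fibre over the unit of a surjective homomorphism from $X$ to a coset group of an abelian variety.
\end{thm}

One-dimensional $n$-valued formal groups with $n>2$ were studied by Kholodov \cite{Kh}; the definition is recalled in Section 5. Our method shows that the well-known cyclic examples are the only ones.

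\begin{thm}\label{formal}
For every one-dimensional $n$-valued formal group over $k$ there is a unique divisor $d$ of $n$ such that, in a suitable coordinate,
\[
  x*y=\frac nd\sum_{\zeta^d=1}\big[(\zeta x^{1/d}+y^{1/d})^d\big].
\]
\end{thm}

Theorem \ref{chev} is modelled on the paper of Fang and Sun \cite{FS} on affine Nash groups. They attach to such a group an \emph{algebraization}, that is, an algebraic group related to it by a finite-to-one map. They show that it is essentially unique, and carry Chevalley's theorem across. In their setting the existence of algebraizations is a theorem of Hrushovski and Pillay \cite{HP1,HP2}. Here existence is the main difficulty. The new point is that associativity forces the variables to separate in the splitting field of $x*y$ (Proposition \ref{sep}). The branches of the translations then become birational transformations of one finite cover of $X$. To pass from these to a group we use Weil's theorem, with an argument on generic points that is familiar from Hrushovski's version of that theorem (see \cite[Chapter 5]{Poi}).

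\section{Preliminaries on algebraic groups and coverings}

Fix an algebraically closed field $K$ of infinite transcendence degree over $k$. Unless otherwise stated, points are $K$-points, and subfields of $K$ contain $k$ and have finite transcendence degree over it. A point $x$ of an equidimensional variety $V$ is \emph{generic over} a subfield $F$ if $F(x)$ has transcendence degree $\dim V$ over $F$. When $F=k$ we simply say generic. Generic points are \emph{independent} if they form a generic point of the product.

The fixed field of $\Aut(K/F)$ is $F$, and $\Aut(K/k)$ is transitive on the generic points of an irreducible variety. A rational map $g$ over $K$ between $k$-varieties has a smallest field of definition $k(g)$, and its stabilizer in $\Aut(K/k)$ is $\Aut(K/k(g))$.

\begin{thm}[Weil \cite{We}]\label{weil}
Let $V$ be an irreducible variety with an associative rational multiplication such that $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ are birational. Then $V$ is birationally isomorphic, with its multiplication, to a connected algebraic group. Suppose further that $V$ acts rationally on an irreducible variety $Y$ by birational maps, and that $(a,y)\mapsto(ay,y)$ is dominant. Then $Y$ is equivariantly birational to a homogeneous space of this group.
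\end{thm}

We also use the standard fact that a birational map of algebraic groups which respects the multiplications is an isomorphism.

\begin{thm}[Chevalley; see {\cite[Theorem 1.1 and Lemma 2.3]{Con}}]\label{chevalg}
A connected algebraic group has a largest connected affine algebraic subgroup. It is normal, and the quotient is an abelian variety.
\end{thm}

\begin{lem}\label{product}
Let $X$ be a smooth irreducible variety, and let $E$ be a finite Galois extension of $k(X\times X)$. Assume that $E$ is unramified along every prime divisor which dominates both factors. Then $E\subset k(X'\times X')$ for some finite Galois extension $k(X')$ of $k(X)$.
\end{lem}

\begin{proof}
The finitely many ramified prime divisors have the form $D\times X$ or $X\times D$. After shrinking $X$ there are none. By purity of the branch locus \cite[X, 3.1]{SGA}, $E$ is then the function field of a finite \'etale cover of $X\times X$. In characteristic zero, $\pi_1(X\times X)=\pi_1(X)\times\pi_1(X)$ \cite[XIII, 4.6]{SGA}. An open subgroup of this product contains $\Pi\times\Pi$ for some open normal subgroup $\Pi$ of $\pi_1(X)$.
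\end{proof}

\begin{lem}\label{distinct}
Let $(G,H)$ be a reduced pair, and let $\pi:G/H\to H\bs G/H$ be the projection. If $y\neq y'$ in $G/H$, then $\pi(gy)\neq\pi(gy')$ for all $g$ in a dense open subset of $G$. In particular, if $g$ and $y$ are independent generic points, then the points $\pi(ghy)$, $h\in H$, are distinct.
\end{lem}

\begin{proof}
The set in question is open and stable under left multiplication by $H$. It meets $G^\circ$, since some $g\in G^\circ$ takes $y$ to the base point, and the base point is a whole fibre of $\pi$. As $G=HG^\circ$, the set is dense. Finally, $H$ acts faithfully on the irreducible variety $G/H$, so the points $hy$ are distinct for generic $y$.
\end{proof}

\section{Algebraizations}

In this section $(X,e,*)$ is a rational $n$-valued law.

\begin{dfn}
An \emph{algebraization} of $X$ is a reduced pair $(G,H)$ with $|H|$ dividing $n$, together with a rational map $p:G\dashrightarrow X$ which induces a birational map $H\bs G/H\dashrightarrow X$ and satisfies
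\begin{equation}\label{law}
  p(g)*p(g')=\frac n{|H|}\sum_{h\in H}[p(ghg')]
\end{equation}
for independent generic $g,g'\in G$.
\end{dfn}

Theorem \ref{birat} says that an algebraization exists and is unique. Let $W\subset X\times X$ be the domain of definition of $*$, and put
\[
  Z=\{(x,y,z)\in W\times X\mid z\in x*y\}.
\]
This is a closed subvariety of $W\times X$, and it is finite over $W$. The identities \eqref{unit} hold wherever they are defined.

\begin{lem}\label{extend}
Let $V$ be a normal variety, $(\alpha_1,\alpha_2):V\to W$ a morphism, and $q:X'\to X$ a finite morphism. Let $\beta:V\dashrightarrow X'$ be a rational map such that $q(\beta(v))\in\alpha_1(v)*\alpha_2(v)$ for generic $v$. Then $\beta$ is a morphism, and this relation holds for all $v$.
\end{lem}

\begin{proof}
The pairs $(v,x')$ with $q(x')\in\alpha_1(v)*\alpha_2(v)$ form a closed subvariety of $V\times X'$ which is finite over $V$. It contains the closure of the graph of $\beta$. That closure is thus finite and birational over the normal variety $V$, hence isomorphic to it.
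\end{proof}

\begin{lem}\label{indep}
If $x,y\in X$ are independent generic points and $z\in x*y$, then any two of $x,y,z$ are independent generic points, and the third is algebraic over them.
\end{lem}

\begin{proof}
Let $Z'$ be the closure over $k$ of $(x,y,z)$ in $Z$. It is irreducible, and finite and surjective over $W$. So it contains $(e,y,y)$. By \eqref{unit}, this is the only point in its fibre under the projection $Z'\to X\times X$ to the first and third factors. Hence this projection is generically finite, and it is dominant by dimension. The other projection is treated symmetrically.
\end{proof}

\begin{lem}\label{rigid}
Let $x,x'\in X$ be generic, not necessarily independent, and let $y$ be generic over $k(x,x')$. If $x*y$ and $x'*y$ have a common value, then $x=x'$.
\end{lem}

\begin{proof}
The points $y'$ with $(x,y'),(x',y')\in W$ form an open set containing $e$ and $y$. On this set, having a common value is a closed condition defined over $k(x,x')$. It holds at $y$, hence everywhere. Now take $y'=e$.
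\end{proof}

For a subfield $F$, write $F(x*y)$ for the field generated over $F$ by the coordinates of all values of $x*y$, and similarly for triple products. The next proposition is the heart of the paper.

\begin{prp}\label{sep}
There is a finite Galois extension $L$ of $k(X)$, unique up to isomorphism, with the following property. Let $\pi:Y\to X$ be the normalization of $X$ in $L$. If $x\in X$ is generic, $F\supset k(x)$ is algebraically closed, and $y\in Y$ is generic over $F$, then
\[
  F\big(\pi(y),\,x*\pi(y)\big)=F(y).
\]
\end{prp}

\begin{proof}
Let $x,y,w$ be independent generic points of $X$. Consider the finite Galois extensions
\[
 E_2=k(x,y,\,x*y)\supset k(x,y),\qquad E_3=k(x,y,w,\,x*y*w)\supset k(x,y,w).
\]
We use the two ways of bracketing the triple product in turn.

First, $E_2\subset E_3$. Indeed, let $\sigma\in\Aut(K/E_3)$, $z\in x*y$ and $v\in z*w$. Then $v=\sigma(v)\in\sigma(z)*w$. The points $z$ and $\sigma(z)$ are generic, and are algebraic over $k(x,y)$. Lemma \ref{rigid} gives $\sigma(z)=z$.

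Next, choose a dense open set $W_0\subset W$ over which $Z$ is \'etale. Let $O\subset X^3$ be the set of $(x',y',w')$ such that $(y',w')\in W_0$, and $(x',u)\in W_0$ for every $u\in y'*w'$. It is open because $Z\to W$ is finite. The variety
\[
 \{(x',y',w',u,v)\mid (x',y',w')\in O,\ u\in y'*w',\ v\in x'*u\}
\]
is finite and \'etale over $O$. So $E_3$ is unramified over $O$.

Let $C$ be a prime divisor of the smooth locus of $X\times X$ which dominates both factors, and let $(x_0,y_0,w_0)$ be a generic point of $C\times X$. Then $x_0$ and $y_0$ are generic in $X$, and $w_0$ is generic over $k(x_0,y_0)$. In particular $(y_0,w_0)\in W_0$. If $u\in y_0*w_0$, then $w_0$ is algebraic over $k(y_0,u)$ by Lemma \ref{indep}. Hence $u$ is generic over $k(x_0,y_0)$, and so $(x_0,u)\in W_0$. This shows that $(x_0,y_0,w_0)\in O$.

Thus $E_3$, and with it $E_2(w)$, is unramified along $C\times X$. Consequently $E_2$ is unramified along $C$. By Lemma \ref{product}, $E_2\subset k(X'\times X')$ for a finite Galois extension $k(X')$ of $k(X)$.

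Put $F_0=\overline{k(x)}$. The compositum $F_0E_2$ is a Galois subextension of $F_0(X')/F_0(X)$. The latter extension has the same Galois group as $k(X')/k(X)$, so $F_0E_2=F_0L$ for a unique Galois subextension $L$ of $k(X')/k(X)$. This proves the assertion for our $x$ and $F_0$. The general case follows by applying $\Aut(K/k)$ and extending scalars. Uniqueness follows from the same Galois correspondence, with $X'$ enlarged.
\end{proof}

Put $H=\Gal(L/k(X))$. It acts faithfully on $Y$, and the fibres of $\pi$ over generic points are $H$-orbits.

\begin{dfn}
Let $x\in X$ be generic. A \emph{translation over $x$} is a dominant rational self-map $g$ of $Y_K$ such that $\pi(gy)\in x*\pi(y)$ for $y$ generic over $k(x,g)$.
\end{dfn}

By Lemma \ref{rigid}, $x$ is determined by $g$; we write $x=p(g)$. There are at most $n|H|$ translations over $x$, and $\Aut(K/k(x))$ permutes them. Hence $k(g)$ is a finite extension of $k(p(g))$. If $g$ is a translation over $x$, then so is every element of $HgH$. Call translations independent if their images under $p$ are so.

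\begin{lem}\label{trans}
(a) Let $x\in X$ and $y\in Y$ be independent generic points. Every value of $x*\pi(y)$ equals $\pi(gy)$ for some translation $g$ over $x$.

(b) If $g,g'$ are independent translations, then $gg'$ is a translation, and $p(gg')\in p(g)*p(g')$.

(c) Every translation is birational.
\end{lem}

\begin{proof}
(a) Let $z\in x*\pi(y)$ and $y'\in\pi^{-1}(z)$. Put $F=\overline{k(x)}$, choose $x'\in X$ generic over $F(y)$, and put $F'=\overline{F(x')}$. By Lemma \ref{indep}, $y$ and $y'$ are both generic over $F'$. Proposition \ref{sep} shows that $z$ is rational over $F(y)$ and that
\[
  F'(y')=F'(z,\,x'*z).
\]
By associativity, each value of $x'*z$ is a value of $x''*\pi(y)$ for some $x''\in x'*x$. Such an $x''$ is generic over $k$ and rational over $F'$. So this value is rational over $F'(y)$, again by Proposition \ref{sep}.

Therefore $y'$ is rational over $F'(y)$. It is also algebraic over $F(y)$, which is algebraically closed in $F'(y)$. Hence $y'=gy$ for a rational map $g$ defined over $F$. This map is dominant since $y'$ is generic over $F$.

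(b) For $y$ generic over $k(g,g')$, the point $\pi(gg'y)$ is a value of $p(g)*(p(g')*\pi(y))$. It is thus a value of $x''*\pi(y)$ for some $x''\in p(g)*p(g')$, and $x''$ is generic.

(c) The group $\Aut(K/k)$ has finitely many orbits on the translations, so their degrees have a maximum $D$. Take two independent translations of degree $D$. Their composite has degree $D^2$, so $D=1$ by (b).
\end{proof}

Let $\Gamma$ be the finite set of orbits of $\Aut(K/k)$ on the translations. For $\gamma\in\Gamma$ and $g\in\gamma$, let $M_\gamma$ be the normalization of $X$ in the extension $k(g)$ of $k(p(g))\cong k(X)$. We identify the generic points of $M_\gamma$ with the elements of $\gamma$. Then $p$ is the restriction of a finite surjective morphism $p:M_\gamma\to X$.

The independent pairs in $\gamma\times\delta$ form one orbit, so their composites lie in a single orbit $\gamma\delta$. This makes $\Gamma$ a semigroup. Composition and evaluation are rational maps over $k$,
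\[
  m:M_\gamma\times M_\delta\dashrightarrow M_{\gamma\delta},\qquad a:M_\gamma\times Y\dashrightarrow Y.
\]
By Lemma \ref{extend}, they are regular at all points lying over $W$. The identity
\begin{equation}\label{action}
  a(m(t,t'),y)=a(t,a(t',y))
\end{equation}
holds wherever both sides are defined.

Let $\epsilon\in M_\gamma(k)$ lie over $e$, and let $y$ be generic. Then $a$ is regular at $(\epsilon,y)$, and $\pi(a(\epsilon,y))=\pi(y)$ by \eqref{unit}. So there is $h_\epsilon\in H$ such that
\begin{equation}\label{eps}
  a(\epsilon,y)=h_\epsilon y\quad\text{for all generic }y.
\end{equation}

\begin{lem}\label{group}
There is an algebraic group $G=HG^\circ$ containing $H$, acting faithfully and transitively on a birational model $Y_1$ of $Y$, whose generic points are exactly the translations.
\end{lem}

\begin{proof}
If $g,g'$ are independent translations, then so are $g,gg'$ and $gg',g'$, by Lemmas \ref{indep} and \ref{trans}(b). Since $g'=g^{-1}(gg')$, the orbits of $g$ and $gg'$ determine that of $g'$. The same holds on the other side. Thus the finite semigroup $\Gamma$ is cancellative, hence a group. Let $\gamma_0$ be its identity.

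We have $k(g,g')=k(g,gg')=k(gg',g')$. Moreover, $gy$ is generic over $k(y)$ when $g$ and $y$ are independent, by Lemma \ref{indep}. So Theorem \ref{weil} applies to $M_{\gamma_0}$ and $Y$. It gives a connected algebraic group $G^\circ$ whose set of generic points is $\gamma_0$, and a homogeneous model $Y_1$ of $Y$. Distinct generic points of $G^\circ$ act differently, so the action is faithful.

For $h\in H$, the orbit $h\gamma_0h^{-1}$ is idempotent, hence equal to $\gamma_0$. So conjugation by $h$ is an automorphism of $G^\circ$. The domain of definition of $h$ on $Y_1$ is then stable under $G^\circ$, and hence is all of $Y_1$. Let $G$ be the quotient of $G^\circ\rtimes H$ by the kernel of its action on $Y_1$. Its generic points form the set $H\gamma_0$.

It remains to see that every $\gamma\in\Gamma$ lies in $H\gamma_0$. Choose $\epsilon\in M_\gamma(k)$ over $e$, and $g\in\gamma_0$. The point $m(\epsilon,g)\in M_\gamma$ is defined and lies over $p(g)$. It is therefore generic, that is, it belongs to $\gamma$. By \eqref{action} and \eqref{eps} it is the translation $h_\epsilon g$. Hence $\gamma=h_\epsilon\gamma_0$.
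\end{proof}

We identify the generic points of $Y$ and $Y_1$, and also regard $\pi$ as a rational map on $Y_1$.

\begin{lem}\label{stab}
There is a point $o\in Y_1(k)$ such that $p(g)=\pi(go)$ for all translations $g$. Its stabilizer in $G$ is $H$.
\end{lem}

\begin{proof}
Choose $o'\in Y(k)$ over $e$. For $g\in\gamma_0$, the point $q(g)=a(g,o')$ is defined and lies over $p(g)$. So it is generic. For independent $g,g'\in\gamma_0$, \eqref{action} gives $q(g'g)=g'q(g)$. Thus the rational map $g\mapsto g^{-1}q(g)\in Y_1$ takes the same value at the independent generic points $g$ and $g'g$. It is therefore a constant $o\in Y_1(k)$. Then $p(g)=\pi(go)$ for $g\in\gamma_0$, and hence for $g\in H\gamma_0$.

The stabilizer $S$ of $o$ is finite, because $\dim G=\dim Y_1$. Let $s\in S$. For $t\in\gamma_0$, the element $ts$ is a translation, and $p(ts)=\pi(tso)=p(t)$. Hence
\[
  \pi(a(t,sy))\in p(t)*\pi(y)
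\]
for independent generic $t\in M_{\gamma_0}$ and $y\in Y$. Both sides remain defined when $t$ is specialized to a point $\epsilon$ over $e$. We get $\pi(h_\epsilon sy)=\pi(y)$, so $s\in H$.

Conversely, let $h\in H$. For $t\in\gamma_0$ we have $\pi(tho)=p(th)=p(t)=\pi(to)$. So there is $h'\in H$ with $tho=h'to$ for generic $t\in G^\circ$, and then for all $t\in G^\circ$. The morphism $t\mapsto t^{-1}h'^{-1}th$ maps $G^\circ$ to the finite set $S$, so it is constant. In other words, $h'$ centralizes $G^\circ$.

By Lemmas \ref{trans}(a) and \ref{group}, every value of $x*\pi(y)$ has the form $\pi(ty)$ with $t\in G^\circ$ rational over $F=\overline{k(x)}$. All these values are fixed by the automorphism $y\mapsto h'y$ of $F(y)$ over $F(\pi(y))$. Proposition \ref{sep} forces $h'=1$, and so $ho=o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birat}]
By Lemmas \ref{group} and \ref{stab}, $(G,H)$ is a reduced pair and $Y_1=G/H$. As $k(X)=k(Y_1)^H$, the map $p(g)=\pi(go)$ induces a birational map $H\bs G/H\dashrightarrow X$. In particular the translations over $p(g)$ are the elements of $HgH$.

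Let $g$ and $y$ be independent generic points, and put $F=\overline{k(g)}$. By Lemma \ref{trans}(a), the values of $p(g)*\pi(y)$ are the points $\pi(ghy)$, $h\in H$. They are distinct by Lemma \ref{distinct}. They are conjugate over $F(\pi(y))$, so they have equal multiplicities. Thus $|H|$ divides $n$, and taking $y=g'o$ gives \eqref{law}.

For uniqueness, let $(G',H',p')$ be any algebraization, and let $\pi':G'/H'\dashrightarrow X$ be induced by $p'$. It defines a Galois extension with group $H'$. By \eqref{law} and Lemma \ref{distinct}, $H'$ permutes the distinct values of $p'(g)*\pi'(y)$ simply transitively. So $k(G'/H')$ has the property of Proposition \ref{sep}, and we may identify it with $L$, and $H'$ with $H$.

Then \eqref{law} shows that the translations over $p'(g)$ are the elements of $H'gH'$. Generic points generate $G(K)$ and $G'(K)$, so both groups are identified with the group of birational maps generated by the translations. The resulting isomorphism $G'(K)\to G(K)$ takes $H'$ to $H$ and $p'$ to $p$. It commutes with $\Aut(K/k)$, so on generic points it is given by a birational map. Hence it is an isomorphism of algebraic groups.
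\end{proof}

\section{Chevalley's theorem for $n$-valued groups}

We first show that the algebraization is regular when the multiplication is. Theorem \ref{main} follows from Theorem \ref{birat} and the case $X^\times=X$ of the next result.

\begin{thm}\label{monoid}
Let $X$ be an irreducible algebraic $n$-valued monoid, with algebraization $(G,H,p)$. Then the set $X^\times$ of invertible points is open and dense, and $p$ induces an isomorphism $H\bs G/H\to X^\times$ of algebraic $n$-valued groups.
\end{thm}

\begin{proof}
Let $O$ be the domain of definition of $p$. We have $p(g_1g_2)\in p(g_1)*p(g_2)$ whenever $g_1,g_2,g_1g_2\in O$. By Lemma \ref{extend}, $p$ is regular on $g_1O$ for every $g_1\in O(k)$. These sets cover $G$. So $p$ is a morphism, and \eqref{law} holds on all of $G\times G$. It follows that $p(1)*x=n[x]$ for generic $x$, hence for all $x$. Taking $x=e$ gives $p(1)=e$.

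Let $\pi:G/H\to X$ be induced by $p$. If $p(g)=e$, then \eqref{law} gives $\pi(gy)=\pi(y)$ for all $y$. So $g$ acts on $G/H$ as an element of $H$, and $g\in H$. If $p(g)=p(g')$, then
\[
  e\in p(g^{-1})*p(g)=p(g^{-1})*p(g'),
\]
so $g^{-1}hg'\in H$ for some $h\in H$. Thus the nonempty fibres of $p$ are the double cosets.

Let $M$ be the disjoint union of the normalizations of $X$ in the function fields of the components of $G$. By Zariski's main theorem, $G$ is a dense open subset of $M$, and $p$ extends to a finite surjective morphism $p:M\to X$. By Lemma \ref{extend}, the multiplication of $G$ extends to $M$. By density, $M$ is a monoid and \eqref{law} holds on $M\times M$.

The points of $p(G)$ are clearly invertible. Conversely, let $b\in M$, and suppose that $e\in p(b)*x'$. Take $w\in X$ generic over $k(b,x')$. By associativity, $w\in p(b)*u$ for some $u\in x'*w$. Since $w$ is algebraic over $k(b,u)$, the point $u$ is generic, say $u=p(g)$ with $g\in G$. Then $w=p(bhg)$ for some $h\in H$. So $bhg$ is generic in $M$, and lies in $G$. Hence $b\in G$.

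This proves that the inverse image of $X^\times$ in $M$ is $G$. Therefore $X^\times$ is open, and $H\bs G/H\to X^\times$ is finite, birational and bijective.

To see that it is an isomorphism we take traces, as is customary in this subject (see \cite{Bu1,Kh}). Let $y_0\in(G/H)(k)$ have stabilizer $H_0$ in $H$. Let $(R,\mathfrak m)$ and $(B,\mathfrak n)$ be the completed local rings of $X$ at $\pi(y_0)$ and of $G/H$ at $y_0$. We must show that the finite extension $R\subset B^{H_0}$ is an equality. Choose $N$ with $\mathfrak n^N\subset\mathfrak mB$. By Lemma \ref{distinct}, there is $g\in G(k)$ such that $\pi$ is \'etale at $gy_0$ and the points $\pi(gy)$, $y\in Hy_0$, are distinct.

Let $\phi\in B^{H_0}$. On an affine open set containing these points, choose a regular function $f$ which vanishes to order $N$ at all of them except $\pi(gy_0)$, and satisfies $f(\pi(gy))\equiv\phi(y)$ modulo $\mathfrak n^N$. The function $x\mapsto\sum_{z\in p(g)*x}f(z)$ is regular on $X$ near $\pi(y_0)$. Its image in $B$ is
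\[
  \frac n{|H|}\sum_{h\in H}f(\pi(ghy))\equiv\frac{n|H_0|}{|H|}\,\phi(y)\pmod{\mathfrak n^N}.
\]
Averaging over $H_0$ shows that $(\mathfrak mB)^{H_0}=\mathfrak mB^{H_0}$. Hence $B^{H_0}=R+\mathfrak mB^{H_0}$, and Nakayama's lemma finishes the proof.
\end{proof}

The structure theory of algebraic groups can now be transported to $X$, in the manner of \cite{FS}.

\begin{proof}[Proof of Theorem \ref{chev}]
Write $X=H\bs G/H$ with $(G,H)$ reduced. Let $G_{\mathrm{aff}}$ be the subgroup of $G^\circ$ given by Theorem \ref{chevalg}. It is normal in $G$. The quotient $A=G^\circ/G_{\mathrm{aff}}(H\cap G^\circ)$ is an abelian variety. Let $\Phi$ be the image of $H$ in $\Aut(A)$.

We get a surjective homomorphism $G\to A\rtimes\Phi$ which maps $H$ onto $\Phi$, and under which the inverse image of $\Phi$ is $G_{\mathrm{aff}}H$. It induces a surjective homomorphism $X\to A/\Phi$ of $n$-valued groups. The fibre over the unit is $H\bs G_{\mathrm{aff}}H/H=p(G_{\mathrm{aff}})$, which is a closed irreducible affine $n$-valued subgroup.

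Let $X_1$ be any such subgroup. By \eqref{law}, $G_1=p^{-1}(X_1)$ is a closed subgroup of $G$ containing $H$. It is finite over $X_1$, hence affine, so $G_1^\circ\subset G_{\mathrm{aff}}$. As $X_1$ is connected, $G_1=HG_1^\circ$. Therefore $X_1\subset p(G_{\mathrm{aff}})$.
\end{proof}

\begin{cor}\label{comm}
An irreducible algebraic $n$-valued group is commutative if and only if it is a coset group of a connected commutative algebraic group. It is complete if and only if it is a coset group of an abelian variety. In particular, complete ones are commutative.
\end{cor}

\begin{proof}
The ``if'' parts are clear. Let $(G,H)$ be a reduced pair. If $G^\circ$ is commutative, then $H\cap G^\circ$ is normal in $G=HG^\circ$, hence trivial. So $G=G^\circ\rtimes H$, and we have a coset group of $G^\circ$. If $H\bs G/H$ is complete, then so is $G$, and $G^\circ$ is an abelian variety.

If $H\bs G/H$ is commutative, then $gg'\in Hg'HgH$ for all $g,g'\in G^\circ$. By irreducibility there are fixed $h_1,h_2,h_3\in H$ such that $gg'=h_1g'h_2gh_3$ for all $g,g'\in G^\circ$. Setting one or both variables equal to $1$, we find that $h_1h_2h_3=1$ and that $h_1,h_3$ centralize $G^\circ$. Hence $gg'=g'g$.
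\end{proof}

\begin{cor}\label{curves}
Every rational $n$-valued law on a curve is birationally isomorphic to a coset group $A/\Phi$, where $\Phi\subset\Aut(A)$ is cyclic of order $d$ dividing $n$, and one of the following holds.

(a) $A=\mathbb G_a$, and $d$ is arbitrary.

(b) $A$ is $\mathbb G_m$ or an elliptic curve, and $d\leq2$.

(c) $A$ is the elliptic curve with $j=1728$, and $d=4$.

(d) $A$ is the elliptic curve with $j=0$, and $d=3$ or $6$.

\noindent The law determines $A$ and $d$.
\end{cor}

\begin{proof}
Apply Theorem \ref{birat}. The group $G^\circ$ is one-dimensional, hence commutative. As above $G=G^\circ\rtimes H$, and $H$ acts faithfully on $G^\circ$. The list is that of the finite automorphism groups of connected one-dimensional groups.
\end{proof}

\begin{cor}
Let $m\geq1$. The complex projective space $\mathbb P^m$ carries an algebraic $n$-valued group structure if and only if $n$ is divisible by one of $(m+1)!$, $2^m m!$ and $3^m m!$.
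\end{cor}

\begin{proof}
By Corollary \ref{comm}, the condition is that $|\Phi|$ divides $n$ for some abelian variety $A$ and finite group $\Phi\subset\Aut(A)$ with $A/\Phi\cong\mathbb P^m$. For $m=1$, use Corollary \ref{curves}. For $m\geq2$, the groups $\Phi$ which occur are determined in \cite{AL,ALQ}. They are $S_{m+1}$, the groups $C^m\rtimes S_m$ with $C$ cyclic of order $2$, $3$, $4$ or $6$, and one group of order $16$ when $m=2$.
\end{proof}

\section{Formal groups}

A one-dimensional \emph{$n$-valued formal group} is a monic polynomial $P(z;x,y)\in k[[x,y]][z]$ of degree $n$ with the following properties, where $x*y$ denotes its multiset of roots:
\begin{gather*}
 P(z;x,0)=(z-x)^n,\qquad P(z;0,y)=(z-y)^n,\\
 \prod_{z\in x*y}P(v;z,w)=\prod_{u\in y*w}P(v;x,u).
\end{gather*}
The substitutions make sense, because the roots lie in the maximal ideal of a complete local domain finite over $k[[x,y]]$. Recall that the members of a system of parameters of a complete local domain containing $k$ satisfy no nonzero power series relation over $k$.

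The first lemma is the formal counterpart of Proposition \ref{sep}.

\begin{lem}\label{fsep}
The roots of $P$ lie in $k[[x^{1/N},y^{1/N}]]$ for some $N$.
\end{lem}

\begin{proof}
Put $R=k[[x,y]]$ and $S=R[[w]]$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA}, it suffices to show that the splitting field of $P$ is unramified at every height one prime $\mathfrak p$ of $R$ with $xy\notin\mathfrak p$.

Let $S'$ be the normalization of $S$ in a finite Galois extension containing the values of $x*y$, $y*w$ and $x*y*w$. Let $\mathfrak q$ be a prime of $S'$ over the prime $\mathfrak pS$, with inertia group $I$. In the two-dimensional domain $S'/\mathfrak q$, the ideals $(x)$ and $(y)$ have the same radical. Modulo this radical, every $u\in y*w$ equals $w$. So $(y,w)$ and $(x,u)$ are systems of parameters of $S'/\mathfrak q$.

Let $\Delta\in R\setminus\{0\}$ be the discriminant of the squarefree part of $P$. It follows that $\Delta(y,w)$ and $\Delta(x,u)$ are not in $\mathfrak q$. Hence $I$ fixes every $u\in y*w$, and then every value of $x*u$. Thus $I$ fixes all values of the triple product.

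If $z\neq z'$ are values of $x*y$, then $P(v;z,w)$ and $P(v;z',w)$ have no common root, since their resultant is nonzero at $w=0$. So $I$ fixes every value of $x*y$. A generator of $\mathfrak p$ is a uniformizer in the fixed field of $I$, hence also in the splitting field of $P$.
\end{proof}

Let $d$ be minimal such that the roots lie in $k[[x^{1/N},y^{1/d}]]$ for some $N$, and take $N$ divisible by $d$. Write
\[
  P(z;s^N,t^d)=\prod_{j=1}^n(z-\phi_j(s,t)),\qquad \phi_j(s,0)=s^N,\quad \phi_j(0,t)=t^d.
\]
Let $s'$ be a new variable, and let $\sigma_1,\dots,\sigma_n$ be $N$-th roots of the values of $s'^N*s^N$. Let $A$ be the normalization of $k[[s,s']][\sigma_1,\dots,\sigma_n]$.

\begin{lem}\label{flift}
Each $\phi_j$ is the $d$-th power of a unique $g_j\in k[[s,t]]$ with $g_j(0,t)=t$. Put $T=\{g_1,\dots,g_n\}$. For all $f,g\in T$, there are $h\in T$ and $\sigma\in\{\sigma_1,\dots,\sigma_n\}$ such that
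\begin{equation}\label{fcomp}
  f(s',g(s,t))=h(\sigma,t).
\end{equation}
\end{lem}

\begin{proof}
Put $B=A[[t]]$, a normal domain, and let $g$ be a $d$-th root of $\phi_j$ in an algebraic closure of $\Frac B$. The elements $\phi_i(s',g)\in B[g]$ are values of $s'^N*(s^N*t^d)$. By associativity, each of them has the form $\phi_l(\sigma,t)$, and so lies in $B$.

Suppose $g\notin B$. Then $B[g]$ has a $B$-automorphism $g\mapsto\zeta g$ with $\zeta^d=1$ and $\zeta\neq1$. So $\phi_i(s',\zeta g)=\phi_i(s',g)$ for all $i$. Since $s,s',g$ is a system of parameters of $B[g]$, we get $\phi_i(s',\zeta t)=\phi_i(s',t)$ for all $i$. This contradicts the minimality of $d$.

Hence $g\in A[[t]]$. Its constant term is a root of unity times $s^{N/d}$. Solving $g^d=\phi_j$ recursively, we see that all its coefficients lie in $A\cap k((s))=k[[s]]$. Since $g(0,t)^d=t^d$, exactly one choice of $g$ has $g(0,t)=t$.

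By the first paragraph, \eqref{fcomp} holds up to a $d$-th root of unity for suitable $h$ and $\sigma$. Both sides reduce to $t$ modulo the maximal ideal of $A$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
For $g\in T$, the series $\partial_tg$ is a unit and $\partial_sg(s,0)\neq0$. So we may write
\[
  \partial_sg/\partial_tg=b_g(s)\,\xi_g(s,t),\qquad 0\neq b_g\in k[[s]],\quad \xi_g\in1+t\,k((s))[[t]].
\]
The derivations $\partial_s$ and $\partial_{s'}$ extend to $\Frac A$. They map $A$ into a finite $A$-module, so they are continuous and obey the chain rule. Differentiate \eqref{fcomp} with respect to $s$ and $s'$, and divide by the derivative with respect to $t$. This gives
\begin{align}
  b_g(s)\,\xi_g(s,t)&=\partial_s\sigma\cdot b_h(\sigma)\,\xi_h(\sigma,t),\label{d1}\\
  \frac{(b_f\xi_f)(s',g(s,t))}{\partial_tg(s,t)}&=\partial_{s'}\sigma\cdot b_h(\sigma)\,\xi_h(\sigma,t).\label{d2}
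\end{align}
At $t=0$, \eqref{fcomp} says that $\sigma^{N/d}$ is a nonzero constant times $f(s',g(s,0))$. This series depends on $s'$, as one sees by putting $s=0$. Thus $\partial_{s'}\sigma\neq0$.

By \eqref{d1}, $\xi_g(s,t)=\xi_h(\sigma,t)$. Applying $\partial_{s'}$ shows that $\xi_h$ does not depend on its first variable. Hence $\xi_g=\xi_h\in k[[t]]$, and this conclusion about $\xi_g$ applies to every $g\in T$. Now \eqref{d2} shows that $\xi_f(g(s,t))/(\xi_g(t)\,\partial_tg)$ does not depend on $t$. Putting $s=0$ gives $\xi_f=\xi_g$. So all the $\xi_g$ equal one series $\xi(t)$.

Let $\ell(t)=\int_0^t dt/\xi(t)$. The equation $\partial_sg=b_g(s)\xi(t)\partial_tg$ with $g(0,t)=t$ has the unique solution $\ell^{-1}(\ell(t)+\int_0^sb_g)$. Therefore
\[
  \ell(g(s,t))=\ell(g(s,0))+\ell(t).
\]
For $\zeta^d=1$, the set $T$ is stable under $g\mapsto\zeta^{-1}g(s,\zeta t)$. Hence $\xi(\zeta t)=\xi(t)$ and $\ell(\zeta t)=\zeta\ell(t)$. So $\ell(t)^d=\lambda(t^d)$ for a change of coordinate $\lambda$. Since $g_j(s,0)^d=x$ and $t^d=y$, we obtain
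\[
  \lambda(\phi_j)=\big(\zeta_j\lambda(x)^{1/d}+\lambda(y)^{1/d}\big)^d,\qquad\zeta_j^d=1.
\]
The $d$ possible right-hand sides are distinct, and the substitutions $t\mapsto\zeta t$ permute them transitively. So each of them occurs $n/d$ times. Finally $d$ is unique, being the number of distinct roots of $P$.
\end{proof}

\end{document}
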